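\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dyad}{\mathrm{dyad}}
\newcommand{\lc}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[The maximal theorem for Mikhlin--H\"ormander multipliers]
{A short proof of the maximal theorem for Mikhlin--H\"ormander multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ, Grafakos, Honz\'\i k and Seeger proved that the maximal operator
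generated by the dilates of a Mikhlin--H\"ormander multiplier is bounded on
$L^p$ under a logarithmic decay condition, and is typically unbounded without
one. We give short proofs of both results under the original hypotheses,
including the endpoint estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be a bounded function on $\R^d$, and write
$T_mf=\cF^{-1}[m\widehat f\,]$ for Schwartz functions $f$. The dilates of $m$
generate the maximal functions
\[
\cM_mf=\sup_{t>0}|T_{m(t\cdot)}f|,\qquad
\cM^{\dyad}_mf=\sup_{k\in\Z}|T_{m(2^k\cdot)}f|.
\]
The model class of multipliers is the Fr\'echet space $\fS$ of all
$m\in C^\infty(\R^d\setminus\{0\})$ for which the seminorms
$\sup_\xi|\xi|^{|\gamma|}|\partial^\gamma m(\xi)|$ are finite. To measure
limited smoothness, fix a smooth function $\phi$ with support in
$\{1/2<|\xi|<2\}$ and without zeros in $\{2^{-1/2}\le|\xi|\le2^{1/2}\}$, and put
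\[
\kappa_k[m]=\cF^{-1}[\phi\, m(2^k\cdot)],\qquad
\|K\|_{q,\alpha}=\|(1+|\cdot|)^\alpha K\|_{L^q}.
\]

Dappa and Trebels \cite{DT} obtained $L^p$ bounds for $\cM_m$ when suitable
Sobolev norms of $\phi\, m(2^k\cdot)$ are square summable in $k$. Christ,
Grafakos, Honz\'\i k and Seeger \cite{CGHS} showed that membership in $\fS$
alone is not enough, but that logarithmic decay in $k$ is. The three theorems
below are theirs; our contribution is a simpler way of proving them.

Let $\fS^M$ consist of those $m\in\fS$ for which there are $p\in(1,\infty)$
and $C$ such that $\|\cM_m^\dyad f\|_p\le C\|f\|_p$ for all $f$ with
$\widehat f\in C_c^\infty(\R^d\setminus\{0\})$.

\begin{thm}\label{neg}
The set $\fS^M$ is of first category in $\fS$. Moreover, for each positive
increasing unbounded sequence $v$ there is $m\in\fS\setminus\fS^M$ such that,
for all multiindices $\gamma$,
\begin{equation}\label{decay}
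\big\|\partial^\gamma[\phi\, m(2^k\cdot)]\big\|_\infty
\le C_\gamma\frac{v(|k|)}{\sqrt{\log(|k|+2)}},\qquad k\in\Z.
\end{equation}
\end{thm}

The main result is the positive one. For $\omega:\Z\to[0,\infty)$ let
$\omega^*(l)=\sup\{\la>0:\#\{k:\omega(k)>\la\}>l\}$, with
$\sup\emptyset=0$, and
\[
A(\omega)=\omega^*(0)+\sum_{l=1}^\infty\frac{\omega^*(l)}{l}.
\]

\begin{thm}\label{main}
Let $1\le p\le\infty$, $1/p+1/p'=1$ and $\alpha>d/p$. Assume that
$A(\omega)<\infty$ and
\begin{equation}\label{hyp}
\|\kappa_k[m]\|_{p',\alpha}\le\omega(k),\qquad k\in\Z.
\end{equation}

{\rm(i)} If $1<p<\infty$, then $\cM_m$ is bounded on $L^p$.

{\rm(ii)} If $p=\infty$, then $\cM_m$ is bounded from $L^\infty$ to $BMO$.

{\rm(iii)} If $p=1$, then $\cM_m$ is bounded from $L^1$ to $L^{1,\infty}$ and
from $H^1$ to $L^1$.

\noindent In each case the bound is at most $C(d,p,\alpha,\phi)A(\omega)$.
\end{thm}

These are in the first place inequalities for Schwartz functions. The
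extension to the whole spaces is described in \S\ref{conclusion}. There is a
companion result for finite families, which is Theorem 1.4 of \cite{CGHS}.

\begin{thm}\label{finite}
Let $1<p<\infty$ and $\alpha>d/p$, and assume that
$\|\kappa_k[m_\nu]\|_{p',\alpha}\le1$ for $k\in\Z$ and $1\le\nu\le n$. Then
$\|\max_\nu|T_{m_\nu}f|\,\|_p\le C\log(n+1)\|f\|_p$.
\end{thm}

The proof of Theorem \ref{main} in \cite{CGHS} cuts the kernels into dyadic
shells in space. Each shell is estimated on $L^q$, for $q$ depending on the
shell, by a tiling lemma for $\Z$, a Sobolev inequality in $t$, and vector
valued singular integrals with control of the constants. The other exponents
are reached by bilinear complex interpolation with a Hardy space estimate.
Later Grafakos, Honz\'\i k and Seeger \cite{GHS} gained a square root of the
logarithm by means of the Chang--Wilson--Wolff inequality \cite{CWW}; see
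\cite{CLWY} for an extension to spectral multipliers. The argument in
\cite{GHS} uses the tiling lemma and a comparison of martingale and
Littlewood--Paley square functions. It needs more smoothness than \eqref{hyp},
so it does not give Theorem \ref{main}.

We keep three ideas from these papers. From \cite{CGHS} we take the sorting of
the dyadic dilations into classes that act on different frequency scales. From
\cite{GHS} we take the use of random signs within a class, and the combination
of an exponential good-$\la$ inequality with a union bound. (Karagulyan and
Lacey \cite{KL} use a similar combination for sparse operators.) The
simplification comes from the following changes.

First, the sharp function of Fefferman and Stein \cite{FS} takes the place of
all square functions. Its pointwise estimate is of a standard type (see
\cite{KW}) and holds under \eqref{hyp} for every $p\in(1,\infty)$. The
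exponential decay then comes from the iteration of John and Nirenberg
\cite{JN}. Second, a bound that is logarithmic in the number of operators
allows us to restrict $t$ to a very fine net. This costs no smoothness, and
the shells, the Sobolev inequality and the complex interpolation all
disappear. Third, a greedy colouring replaces the tiling lemma.

\medskip

{\it Structure of the paper.} Theorem \ref{neg} is proved in \S\ref{unbdd},
which is independent of the rest. Three lemmas are prepared in \S\ref{prelim}.
In \S\ref{logbounds} they yield logarithmic bounds, first for $n$ multipliers
and then for the dilates of a multiplier living on $n$ annuli. Theorems
\ref{main} and \ref{finite} follow in \S\ref{conclusion}. In \S\ref{remarks} we
note that the net also removes the loss of smoothness in \cite{GHS}.

\section{Unbounded maximal operators}\label{unbdd}

As in \cite{CGHS}, we let the multiplier run through all sign patterns. Here
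one family of test functions serves for every $p$, so the category argument
needs no multiplier estimates.

Choose a Schwartz function $g$ with $|g|\ge1$ on $Q_0=[0,1]^d$ and with
$\widehat g$ supported in $\{|\xi|\le1/8\}$. Put
\[
f_N(x)=g(x)\sum_{j=1}^N\cos(2\pi2^jx_1),\qquad
\rho(m)=\sup_{N\ge1}N^{-1/2}\int_{Q_0}\cM_m^\dyad f_N .
\]
The $L^p[0,1]$ norm of the lacunary sum is at most $C_p\sqrt N$ for $p<\infty$
\cite[Ch.~V, \S8]{Z}. Since $g$ decays rapidly, $\|f_N\|_p\le C_p'\sqrt N$.
Hence $\rho$ is finite on $\fS^M$.

Let $b_N=\min\{1,v(N)/\sqrt N\}$. For each $N\ge1$, write the $2^N$ words in
$\{b_N,-b_N\}^N$ one after another as the terms $a_i$,
$4^N<i\le4^N+N2^N$, of a sequence whose other terms are zero. Take a smooth
$\Phi$ supported in $\{3/4\le|\xi|\le5/4\}$ and equal to $1$ on
$\{7/8\le|\xi|\le9/8\}$, and let
\[
m=\sum_ia_i\Phi(2^{-i}\cdot).
\]
The summands have disjoint supports, so $m\in\fS$. Only those with
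$|i-k|\le1$ enter $\phi\, m(2^k\cdot)$. If such an $i$ lies in the $N$th block,
then $4^N\le k\le2\cdot4^N+1$, and \eqref{decay} follows. Next,
\[
T_{m(2^k\cdot)}f_N(x)=g(x)\sum_{j=1}^Na_{k+j}\cos(2\pi2^jx_1).
\]
For each $x$ some $k$ makes $(a_{k+1},\dots,a_{k+N})$ the word whose signs are
those of the cosines. Therefore
$\int_{Q_0}\cM_m^\dyad f_N\ge\frac2\pi b_NN$. As $b_N\sqrt N\to\infty$, we
have $\rho(m)=\infty$ and $m\notin\fS^M$.

Finally, $\rho$ is a supremum of seminorms, each continuous on $\fS$ because
$\cM_\mu^\dyad f_N\le\|\mu\|_\infty\|\widehat{f_N}\|_1$. So the sets
$\{\rho\le n\}$, $n=1,2,\dots$, are closed, and they cover $\fS^M$. They have
no interior, since $\rho(\mu+\tau m)=\infty$ whenever $\rho(\mu)<\infty$ and
$\tau>0$. This proves Theorem \ref{neg}. \qed

\section{Preliminaries}\label{prelim}

In this section and the next we fix
\[
1<r<\infty,\qquad\alpha>d/r,\qquad0<\eta<\min\{1,\alpha-d/r\}.
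\]
Constants implied by $\lc$ depend only on these numbers, $d$, $\phi$ and the
Lebesgue exponents. Let $M$ be the Hardy--Littlewood maximal operator over
cubes and $M_rf=(M|f|^r)^{1/r}$, so that $M_r$ is bounded on $L^p$ for $p>r$.
We write $F_Q$ for the mean of $F$ over a cube $Q$, and
$F^\#(x)=\sup_{Q\ni x}|F-F_Q|_Q$ for the sharp function. Put
\[
\delta_tK(y)=t^{-d}K(y/t),\qquad
D_hK(y)=\big(K(y-h)-K(y)\big)\one_{\{|y|\ge2|h|\}}.
\]

We quote the basic theorem of Calder\'on--Zygmund theory; see \cite{H},
\cite{BCP} and \cite[Ch.~V, \S3]{GR}. Part (i) of Theorem \ref{main} uses only
its scalar case.

\begin{thmA}
Let $B$ be $\mathbb C^n$ with the maximum norm and let $\cK\in L^1(\R^d,B)$.
Suppose that $\|\cK*f\|_{L^2(B)}\le\|f\|_2$ for all $f$, and that
$\|D_h\cK\|_{L^1(B)}\le1$ for all $h$. Then convolution with $\cK$ maps $L^q$
to $L^q(B)$ for $1<q<\infty$, $L^1$ to $L^{1,\infty}(B)$, and $H^1$ to
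$L^1(B)$, with bounds depending only on $d$ and $q$.
\end{thmA}

\noindent{\bf Kernel estimates.}
Since $(\alpha-\eta)r>d$, H\"older's inequality and rescaling give the
pointwise bound
\begin{equation}\label{holder}
|\delta_tg|*|f|\lc\|g\|_{r',\alpha-\eta}\,M_rf,\qquad t>0.
\end{equation}
Let $\fK$ be the set of smooth $K$ such that $\widehat K$ is supported in
$\{1/2\le|\xi|\le2\}$ and $\|K\|_{r',\alpha}+\|\nabla K\|_{r',\alpha}\le1$.
Taking $f=1$ in \eqref{holder} shows that $\|K\|_1\lc1$ for $K\in\fK$; by the
support condition $K$ is also bounded.

\begin{lemma}\label{kernel}
For $K\in\fK$, $1\le\sigma\le2$ and $h\ne0$,
\begin{align}
\|\delta_\sigma K-K\|_{r',\alpha-\eta}&\lc(\sigma-1)^\eta,\label{dil}\\
\|D_hK\|_{r',\alpha-\eta}&\lc\min\{|h|,|h|^{-\eta}\}.\label{trans}
\end{align}
\end{lemma}

\begin{proof}
The function $g=\delta_\sigma K-K$ satisfies $\|g\|_{r',\alpha}\lc1$. The
formula $g=-\int_1^\sigma\delta_u[\operatorname{div}(yK)]\,du/u$ shows that
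$\|g\|_{r',\alpha-1}\lc\sigma-1$. Now \eqref{dil} follows from H\"older's
inequality
$\|g\|_{r',\alpha-\eta}\le\|g\|_{r',\alpha}^{1-\eta}\|g\|_{r',\alpha-1}^\eta$.

For $|h|\le1$ we get \eqref{trans} by integrating $\nabla K$ along the segment
from $y$ to $y-h$. For $|h|>1$ we estimate the two terms of $D_hK$ separately,
using that for $|y|\ge2|h|$
\[
(1+|y|)^{\alpha-\eta}\le|h|^{-\eta}(1+|y|)^\alpha
\le2^\alpha|h|^{-\eta}(1+|y-h|)^\alpha.\qedhere
\]
\end{proof}

Call a kernel {\it admissible} if it is a finite sum
\[
\cK=\sum_j\delta_{2^js}K_j,\qquad s>0,\quad K_j\in\fK,
\]
over distinct integers $j$.

\begin{lemma}\label{sharp}
If $\cK$ is admissible, $1<q<\infty$ and $f\in L^q$, then
\[
\|\cK*f\|_q\lc\|f\|_q\qquad\text{and}\qquad(\cK*f)^\#\lc M_rf.
\]
\end{lemma}

\begin{proof}
We have $D_h\delta_t=\delta_tD_{h/t}$. Using \eqref{holder} and \eqref{trans}
and summing two geometric series, we obtain
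\begin{equation}\label{tail}
|D_h\cK|*|f|\lc M_rf.
\end{equation}
With $f=1$ this says that $\|D_h\cK\|_1\lc1$. Also
$\|\widehat\cK\|_\infty\lc1$, since at most three summands of $\widehat\cK$
are nonzero at any point. Theorem A gives the $L^q$ bound.

Let $Q$ be a cube and $x\in Q$. Write $f=f_1+f_2$, where $f_1$ is the
restriction of $f$ to the ball with centre $x$ and radius
$2\operatorname{diam}Q$. For $z\in Q$ we have
$\cK*f_2(z)-\cK*f_2(x)=(D_{x-z}\cK)*f_2(x)$. Hence, by \eqref{tail},
\begin{equation}\label{split}
|\cK*f(z)-\cK*f_2(x)|\le|\cK*f_1(z)|+CM_rf(x),\qquad z\in Q.
\end{equation}
The mean of $|\cK*f_1|$ over $Q$ is at most
$|Q|^{-1/r}\|\cK*f_1\|_r\lc M_rf(x)$, and the second assertion follows.
\end{proof}

\noindent{\bf The maximum of finitely many functions.}
The next lemma is the source of the logarithm.

\begin{lemma}\label{max}
Let $1<p<\infty$, $F_1,\dots,F_n\in L^p$ and $G=\max_\nu F_\nu^\#$. Then
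\[
\big\|\max_\nu|F_\nu|\big\|_p\lc\log(n+1)\big(\|G\|_p+\max_\nu\|F_\nu\|_p\big).
\]
\end{lemma}

\begin{proof}
Fix $\la>0$ and call a dyadic cube {\it good} if it meets $\{G\le\la\}$. Let
$F$ be one of the $F_\nu$. For $u>0$ let $\Omega(u)$ be the union of the good
cubes with $|F_Q|>u$. These cubes have bounded size, so $\Omega(u)$ is the
disjoint union of the maximal ones. The parent $Q'$ of a maximal cube $Q$ is
good, and therefore
\[
|F_{Q'}|\le u,\qquad\int_Q|F-F_{Q'}|\le2^d\la|Q|.
\]
Put $c=2^{d+1}$. Each maximal cube $P$ of $\Omega(u+c\la)$ lies in one such
$Q$ and satisfies $\int_P|F-F_{Q'}|\ge c\la|P|$. Summing over $P$ gives
\[
|\Omega(u+c\la)|\le\tfrac12|\Omega(u)|.
\]

We use this $N=\lceil\log_2n\rceil$ times, starting from
$\Omega(\la)\subset\{MF>\la\}$. By the Lebesgue differentiation theorem,
almost every point with $|F|>u$ and $G\le\la$ belongs to $\Omega(u)$. Thus
\[
\big|\{\max_\nu|F_\nu|>(1+cN)\la\}\big|
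\le|\{G>\la\}|+\frac1n\sum_{\nu=1}^n|\{MF_\nu>\la\}|.
\]
Integrate against $p\la^{p-1}d\la$ and use the $L^p$ boundedness of $M$.
\end{proof}

\section{Logarithmic bounds in $L^p$}\label{logbounds}

In this section $r<p<\infty$ and $f\in L^p$.

\begin{prop}\label{nkernels}
If $\cK_1,\dots,\cK_n$ are admissible, then
\[
\big\|\max_\nu|\cK_\nu*f|\big\|_p\lc\log(n+1)\|f\|_p.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{max} to $F_\nu=\cK_\nu*f$. By Lemma \ref{sharp},
$G\lc M_rf$ and $\|F_\nu\|_p\lc\|f\|_p$.
\end{proof}

The supremum over all dilations reduces to this finite maximum.

\begin{prop}\label{nannuli}
Let $E$ be a set of $n\ge1$ integers, let $K_k\in\fK$ for $k\in E$, and put
$S_t=\sum_{k\in E}\delta_{2^{-k}t}K_k$. Then
\[
\Big\|\sup_{t>0}|S_t*f|\Big\|_p\lc\log(n+1)\|f\|_p.
\]
\end{prop}

\begin{proof}
Let $L=\lceil n^{1/\eta}\rceil$ and $\Sigma=\{1+i/L:0\le i<L\}$. Every $t>0$
can be written as $2^js\sigma$ with $j\in\Z$, $s\in\Sigma$ and
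$1\le\sigma\le1+1/L$. By \eqref{holder} and \eqref{dil},
\[
|S_t*f-S_{2^js}*f|
\le\sum_{k\in E}\big|\delta_{2^{j-k}s}(\delta_\sigma K_k-K_k)*f\big|
\lc nL^{-\eta}M_rf\le M_rf.
\]
It therefore suffices to treat $t=2^js$ with $s\in\Sigma$. By monotone
convergence we may also confine $j$ to a finite set.

The set $E-E$ has fewer than $n^2$ nonzero elements. So we can colour the
integers $j$ one at a time, with $n^2$ colours, in such a way that distinct
$j,j'$ with $j-j'\in E-E$ receive different colours. If $J$ is a colour class,
the numbers $j-k$ with $(j,k)\in J\times E$ are distinct. Consequently
\[
\cK^\eps_{J,s}=\sum_{j\in J}\eps_jS_{2^js}
=\sum_{j\in J}\sum_{k\in E}\delta_{2^{j-k}s}(\eps_jK_k)
\]
is admissible for every choice of signs $\eps_j=\pm1$. Let $\E$ denote the
average over all choices. For $j\in J$ we have
$S_{2^js}=\E[\eps_j\cK^\eps_{J,s}]$, and so
\[
\max_{j,s}|S_{2^js}*f|\le\E\max_{J,s}|\cK^\eps_{J,s}*f|.
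\]
There are at most $n^2L\le2n^{2+1/\eta}$ pairs $(J,s)$. Minkowski's inequality
and Proposition \ref{nkernels} finish the proof.
\end{proof}

\section{Conclusion: proof of Theorems \ref{main} and \ref{finite}}
\label{conclusion}

Let $\psi=\overline\phi/\sum_j|\phi(2^{-j}\cdot)|^2$ and
$W_k=\cF^{-1}[\psi]*\kappa_k[m]$. Then
$m=\sum_k\widehat{W_k}(2^{-k}\cdot)$ almost everywhere. Since $\cF^{-1}[\psi]$
is a Schwartz function and $1+|x|\le(1+|x-y|)(1+|y|)$, Young's inequality and
\eqref{hyp} give
\begin{equation}\label{young}
\|W_k\|_{q,\alpha}+\|\nabla W_k\|_{q,\alpha}\le C_0\,\omega(k),
\qquad p'\le q\le\infty.
\end{equation}
We first consider partial sums. For a finite set $Z\subset\Z$ put
\[
\cK_t^Z=\sum_{k\in Z}\delta_{2^{-k}t}W_k,\qquad
\cM^Zf=\sup_{t>0}|\cK_t^Z*f|,\qquad A_Z=A(\omega\one_Z).
\]
Note that $\omega(k)\le A_Z\le A(\omega)$ for $k\in Z$.

\medskip

\noindent{\bf The case $1<p<\infty$.}
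Choose $r\in(1,p)$ with $\alpha>d/r$. By \eqref{young} we can write
$W_k=C_0\omega(k)K_k$ with $K_k\in\fK$. With
$E_\la=\{k\in Z:\omega(k)>\la\}$ we have
\[
\cK_t^Z=C_0\int_0^\infty\sum_{k\in E_\la}\delta_{2^{-k}t}K_k\,d\la .
\]
Now $\log(1+n)\le\sum_{0\le l<n}(l+1)^{-1}$, and the set of $\la>0$ with
$\#E_\la>l$ has measure $(\omega\one_Z)^*(l)$. So Proposition \ref{nannuli}
yields
\begin{equation}\label{Lp}
\|\cM^Zf\|_p\lc\|f\|_p\int_0^\infty\log(1+\#E_\la)\,d\la\le A_Z\|f\|_p.
\end{equation}

\noindent{\bf The case $p=\infty$.}
Choose $1<r<q<\infty$ with $\alpha>d/r$. By \eqref{young} we again have
$W_k=C_0\omega(k)K_k$ with $K_k\in\fK$. Hence \eqref{Lp} holds on $L^q$, and
each $\cK_t^Z$ is $C_0A_Z$ times an admissible kernel. Let $f\in L^\infty$ and
split it as in \eqref{split}. For $z\in Q$,
\[
\sup_t|\cK_t^Z*f(z)-\cK_t^Z*f_2(x)|\le\cM^Zf_1(z)+CA_Z\|f\|_\infty .
\]
The mean of $\cM^Zf_1$ over $Q$ is at most
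$|Q|^{-1/q}\|\cM^Zf_1\|_q\lc A_Z\|f\|_\infty$. Thus
\begin{equation}\label{bmo}
\frac1{|Q|^2}\int_Q\int_Q\sup_t|\cK_t^Z*f(z)-\cK_t^Z*f(z')|\,dz\,dz'
\lc A_Z\|f\|_\infty .
\end{equation}
This implies the $BMO$ bound for $\cM^Zf$.

\medskip

\noindent{\bf The case $p=1$.}
We may assume that $\alpha=d+\theta$ with $0<\theta<1$. Since
$\|\cdot\|_{2,\alpha/2}\lc\|\cdot\|_{\infty,\alpha}$ and $\alpha/2>d/2$,
inequality \eqref{Lp} holds on $L^2$. By \eqref{young} and the mean value
theorem,
\[
|D_h\delta_\tau W_k(y)|
\lc\omega(k)\min\{1,|h|/\tau\}\,\tau^\theta|y|^{-d-\theta}.
\]
Summing over $\tau=2^{-k}t$, $k\in Z$, we get
\[
\int\sup_t|D_h\cK_t^Z(y)|\,dy
\lc A_Z\int_{|y|\ge2|h|}|h|^\theta|y|^{-d-\theta}dy\lc A_Z.
\]
Apply Theorem A to the vector $(\cK_t^Z)_{t\in I}$, where the finite set $I$
increases to the positive rationals. As $\cK_t^Z*f(x)$ is continuous in $t$,
we obtain
\begin{equation}\label{weak}
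\|\cM^Zf\|_{L^{1,\infty}}\lc A_Z\|f\|_1,\qquad
\|\cM^Zf\|_1\lc A_Z\|f\|_{H^1}.
\end{equation}

\noindent{\bf Passage to the limit.}
Take $Z=\{k:|k|\le R\}$ and let $R\to\infty$. For Schwartz functions,
$\cK_t^Z*f\to T_{m(t\cdot)}f$ pointwise, by dominated convergence on the
Fourier side. Fatou's lemma in \eqref{Lp}, \eqref{bmo} and \eqref{weak} now
proves Theorem \ref{main}.

The same estimates give the extension to arbitrary $f$ in $L^p$ or $H^1$.
Indeed $\omega(k)\to0$ as $|k|\to\infty$, so $A_Z\to0$ as
$\min_{k\in Z}|k|\to\infty$, by dominated convergence. Hence the partial sums
$(\cK_t^Z*f)_{t>0}$ converge in the relevant space, with the supremum in $t$
taken inside the norm. For $p=\infty$ the limits are, as usual, determined
only up to additive constants, one for each $t$. By \eqref{bmo}, any choice of
the constants makes the supremum either infinite almost everywhere or a $BMO$
function with the stated bound. \qed

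\medskip

\noindent{\it Proof of Theorem \ref{finite}.}
Decompose each $m_\nu$ as above, with $\omega=1$ and $r$ as in the first case.
The partial sums $\cK_1^Z$ are $C_0$ times admissible kernels. Apply
Proposition \ref{nkernels} and Fatou's lemma. \qed

\section{Remarks and open problems}\label{remarks}

6.1. The proof of Proposition \ref{nannuli} uses Proposition \ref{nkernels}
only through its statement, so a better bound for finite families carries over
to dilations. By \cite[Theorem 1.1]{GHS}, if $1<r<2$, $r<p<\infty$ and
$\alpha>d/r$, then $n$ multipliers with uniformly bounded
$\|\kappa_k[m_\nu]\|_{r',\alpha}$ satisfy
\[
\big\|\max_\nu|T_{m_\nu}f|\big\|_p\lc\sqrt{\log(n+1)}\,\|f\|_p.
\]
The Fourier transforms of admissible kernels meet this condition, by Young's
inequality. For $r<2$ we may therefore replace the logarithm by its square
root in Propositions \ref{nkernels} and \ref{nannuli} and in the integral in
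\eqref{Lp}. Since
$\sqrt{\log(1+n)}\lc1+\sum_{2\le l<n}(l\sqrt{\log l})^{-1}$, we obtain the
following.

{\it Let $1<p<\infty$, $q=\min\{p,2\}$ and $\alpha>d/q$. If
$\|\kappa_k[m]\|_{q',\alpha}\le\omega(k)$ and
\[
\omega^*(0)+\sum_{l=2}^\infty\frac{\omega^*(l)}{l\sqrt{\log l}}<\infty,
\]
then $\cM_m$ is bounded on $L^p$.}

By the Hausdorff--Young inequality it is enough that the Sobolev norms
$\|\phi\, m(2^k\cdot)\|_{L^q_\alpha}$ be at most $\omega(k)$. Under this
hypothesis \cite[Theorem 1.3]{GHS} gives the bound for $\cM_m^\dyad$. For
$\cM_m$ it requires $\alpha>d/p+1/p'$ when $p\le2$, and $\alpha>d/2+1/p$ when
$p>2$. This remark is the only place where we rely on a theorem from
\cite{GHS}.

\medskip

6.2. Problem 1 of \cite{GHS} asks whether the bound $\sqrt{\log(n+1)}$
persists for $r>2$. Our argument does not decide this. By the reasoning in
6.1, a positive answer would give the weaker decay condition stated there in
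Theorem \ref{main}(i) for all $p\in(1,\infty)$.

\end{document}
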